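\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Unitarity Bound On The Gravitational Coupling Constant Of Ghost Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Veneziano-ghost explanation of dark energy requires a vacuum energy linear in the Hubble rate $H$. Its coefficient $C_{grav}$ has been set to $1$, and later to $0.1797$. We show that $C_{grav}=0$ for the real-time response of the de Sitter vacuum in any covariant, unitary field theory whose short-distance correlators stay finite as $H\to0$. No mass gap and no expansion in curvature is assumed, and contact terms are allowed. The main tool is an inequality, uniform in $H$, that bounds the whole infrared spectral weight of the trace of the stress tensor by the shear correlator at one microscopic distance. It implies that a small change $\delta H$ shifts the energy density by at most $O(H\,\delta H)$ per e-fold, whereas the ghost model needs $O(\Lambda_{QCD}^3\,\delta H)$. In exact equilibrium we show that a linear term requires scalar states with $m^2=O(H^3)$. A tree-level example shows that the exponent and the constant in this threshold are optimal.
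\end{abstract}

\maketitle

\section{Introduction}

The acceleration of the universe \cite{Riess} is described by an energy density $\rho_\Lambda\approx(2.3\times10^{-3}\,\mathrm{eV})^4$, about $120$ orders of magnitude below the Planck density \cite{Weinberg}. This density is, however, close to $H_0\Lambda_{QCD}^3$. The coincidence has suggested that the QCD vacuum energy contains a term linear in the Hubble rate \cite{Schutzhold,KV}. Urban and Zhitnitsky \cite{UZ} attributed such a term to the ghost in the Witten--Veneziano solution of the $U(1)$ problem \cite{WV}. Their estimate reads
\begin{equation}
\rho(H)-\rho_0=cH,\qquad cH_0=C_{grav}\,(3.6\times10^{-3}\,\mathrm{eV})^4, \tag{1}
\end{equation}
where $\rho_0$ is the flat-space value and $C_{grav}$ was taken to be unity. Akinto and Tahir \cite{AT} modelled the ghost as an ideal Bose gas and obtained $C_{grav}=0.1797$, which matches $\rho_\Lambda$. Zhitnitsky \cite{Zh} argued for a linear term from a calculation on $\mathbb H^3\times S^1$. The most recent work conjectures Eq.~(1) for de Sitter space, uses it with $H=H(t)$ when $|\dot H|\ll H^2$, and fits the resulting model to data \cite{VWZ,Lee}.

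The usual objection is that a local covariant expansion contains only even powers of $H$ \cite{SS}, and that a gapped theory has such an expansion. The proponents reply that the ghost produces a non-dispersive, infrared-sensitive term, to which neither argument applies \cite{Zh,VWZ}. A determination of $C_{grav}$ should therefore assume neither a local expansion nor a gap.

This paper gives such a determination. We bound the infrared spectral density of the vacuum by a short-distance quantity, Eq.~(14). From it we obtain a bound on the real-time response, Eq.~(20), which gives $C_{grav}=0$. We then find the sharp condition for a linear term in equilibrium, Eq.~(25).

Several of our tools are known. The K\"all\'en--Lehmann representation in de Sitter space and on the sphere is treated in \cite{BM,LPSS,NO}. The positive spin-0 and spin-2 decomposition of the stress tensor is due to \cite{CFL} in flat space and to \cite{OS,Loparco} at constant curvature; Eq.~(11) below expresses this positivity. Sum rules for the radius dependence on a sphere appear in \cite{FL,OS,BCS}, and their flat-space counterpart is the Adler--Zee formula \cite{AZ}. Those sum rules do not by themselves exclude a linear term, because their integrals could grow like $1/H$ in the infrared. Linear response in de Sitter space was studied for conformal matter in \cite{AMM}. To our knowledge, the uniform bound (14) and its consequences (20) and (25) are new.

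We now state the assumptions. Euclidean de Sitter space is the four-sphere of radius $1/H$ and volume $V=8\pi^2/3H^4$. For two points, let $z$ be the cosine of their angle and $s$ their chordal distance, so that $1-z=H^2s^2/2$. Put $W=-\ln Z$ and $T^{\mu\nu}=(2/\sqrt g)\,\delta W/\delta g_{\mu\nu}$, with trace $\Theta$. Then $\langle\Theta\rangle=4\rho$ on the sphere, and $\langle\Theta\rangle=\rho-3P$ in an expanding universe with pressure $P$. We use the connected correlators
\[
G=\langle\Theta(x)\Theta(y)\rangle,\qquad S=\langle T_{12}(x)T_{12}(y)\rangle,
\]
where $1,2$ are orthonormal directions perpendicular to the great circle through $x$ and $y$. Fix a microscopic length $\ell$, such as $1\,\mathrm{GeV}^{-1}$, and let $H\ell\le1/2$.

\emph{(A1) Covariance.} $\langle T_{\mu\nu}\rangle$ is a conserved, generally covariant functional of the metric. Under $g\to e^{2\sigma}g$, to first order,
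\begin{equation}
\delta\langle\Theta\rangle=-K\sigma, \tag{2}
\end{equation}
where $K$ is a rotation-invariant distribution equal to $G$ at separated points. The real-time response of the Bunch--Davies state is the retarded continuation of $K$ (the Kubo formula).

\emph{(A2) Unitarity.} At separated points, the connected two-point function of $T_{\mu\nu}$ is smooth, rotation invariant, conserved and reflection positive.

\emph{(A3) Finiteness at short distance.} The function $\rho(H)$ is bounded, and there are $B$ and $k$, independent of $H$, such that
\begin{equation}
S(s)\le Bs^{-k}\quad(s\le\ell),\qquad |(Kf)(x)|\le B\|f\|_{C^k} \tag{3}
\end{equation}
for every smooth $f$ supported within distance $\ell$ of $x$.

Assumption (A2) concerns only the gauge-invariant operator $T_{\mu\nu}$. It allows ghost poles in gauge-dependent correlators and contact terms of either sign. Assumption (A3) says that a measurement of hadronic size gives a finite answer as $H\to0$. It prescribes no rate of convergence and says nothing about large distances. Some condition of this kind is necessary, since otherwise one could insert $\int\sqrt g\sqrt{\mathcal R}$ in $W$ by hand. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $\ell$, $B$ and $k$ unless further hypotheses are stated, and
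\[
\Sigma\equiv\ell^6S(\ell)\le C .
\]

The next section derives the spectral density of the vacuum and bounds it in terms of $\Sigma$.

\section{Vacuum Spectral Density}

We first work on the unit sphere in $\mathbb R^5$. Primes denote $d/dz$. On functions of $z$, the Laplacian is
\begin{equation}
\mathcal L=(1-z^2)\,\partial_z^2-4z\,\partial_z . \tag{4}
\end{equation}
Take $x=(0,0,0,x_4,x_5)$ with $x_5>0$, and let $y$ be its mirror image under $x_5\to-x_5$. Then $z=1-2x_5^2$ ranges over $[-1,1)$.

We need the spectral representation without any decay hypothesis, so we derive it. Let $\epsilon=(e_1+ie_2)/\sqrt2$. This vector is null and tangent to the sphere at $x$ and $y$, and $(x+t\epsilon)\cdot(y+t'\bar\epsilon)=z+tt'$. Reflection positivity for the $j$-th derivative of $\Theta$ along $\epsilon$ therefore gives $j!\,G^{(j)}(z)\ge0$. By Bernstein's theorem on absolutely monotonic functions \cite{Widder}, $G$ equals its Taylor series about $z=-1$ on all of $[-1,1)$.

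Differentiating Eq.~(4) at $z=-1$ gives, for any smooth $f$,
\begin{equation}
f^{(j)}(-1)=\big(A_j(\mathcal L)f\big)(-1),\qquad A_j(\lambda)=\prod_{i=0}^{j-1}\frac{\lambda+i(i+3)}{2i+4}. \tag{5}
\end{equation}
For a real polynomial $p$, define $\omega(p)=(p(\mathcal L)G)(-1)$ and $\Phi=p(\nabla^2)\Theta$. The two-point function of $\Phi$ is $p(\mathcal L)^2G$. The preceding argument, applied to $\Phi$ with $j=0,1$, shows that $\omega(p^2)\ge0$ and $\omega(\lambda p^2)\ge0$. By Stieltjes' moment theorem \cite{Widder}, $\omega$ is integration against a positive measure $\nu$ on $[0,\infty)$. Summing the Taylor series, whose terms are all non-negative, we get
\begin{equation}
G(z)=\int\phi_\lambda(z)\,d\nu(\lambda),\qquad \phi_\lambda(z)=\sum_{j\ge0}A_j(\lambda)\frac{(1+z)^j}{j!}. \tag{6}
\end{equation}
Here $\phi_\lambda$ is the solution of $\mathcal L\phi=\lambda\phi$ that is regular at the antipode. All its derivatives are non-negative, so Eq.~(6) may be differentiated under the integral. The differential equation and its first derivative can be written as
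\begin{equation}
\big[(1-z^2)^2\phi_\lambda'\big]'=\lambda(1-z^2)\phi_\lambda,\qquad
\big[(1-z^2)^3\phi_\lambda''\big]'=(\lambda+4)(1-z^2)^2\phi_\lambda'. \tag{7}
\end{equation}

Next we use conservation to relate the trace to the shear. Put $z_\mu=\nabla_\mu z$, so that $z^\mu z_\mu=1-z^2$ and $\nabla_\mu z_\nu=-zg_{\mu\nu}$. By rotation invariance,
\begin{equation}
\langle T_{\mu\nu}(x)\Phi(y)\rangle=\tfrac14g_{\mu\nu}\,p(\mathcal L)G+b(z)\big[z_\mu z_\nu-\tfrac14(1-z^2)g_{\mu\nu}\big]. \tag{8}
\end{equation}
The divergence vanishes if and only if $(p(\mathcal L)G)'+3(1-z^2)b'-18zb=0$, that is,
\[
\big[(1-z^2)^3b\big]'=-\tfrac13(1-z^2)^2\,(p(\mathcal L)G)'.
\]
Regularity at $z=-1$ fixes the integration constant, and Eq.~(7) gives
\begin{equation}
b(z)=-\frac13\int\frac{p(\lambda)\,\phi_\lambda''(z)}{\lambda+4}\,d\nu . \tag{9}
\end{equation}
For our point $x$ and a general point $y$, Eq.~(8) reads $\langle T_{12}(x)\Phi(y)\rangle=b(z)\,y_1y_2$. Similarly, $\langle\nabla_1\nabla_2\Phi(x)\,\Phi(y)\rangle=(p(\mathcal L)^2G)''\,y_1y_2$. Applying $\nabla_1\nabla_2$ in $y$ at the mirror point simply removes the factor $y_1y_2$. Reflection positivity for the operator $T_{12}+\frac13\nabla_1\nabla_2\Phi$ thus gives $S+\frac23b+\frac19(p(\mathcal L)^2G)''\ge0$, or
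\begin{equation}
S(z)\ge\frac19\int\left[\frac1{(\lambda+4)^2}-\Big(p(\lambda)-\frac1{\lambda+4}\Big)^2\right]\phi_\lambda''(z)\,d\nu . \tag{10}
\end{equation}

For $0\le z<1$, the second term can be made arbitrarily small. Indeed, $\psi=\phi_\lambda''$ obeys $(1-z^2)\psi''=8z\psi'+(\lambda+10)\psi$. Hence $\psi''\ge\lambda\psi$ and $\psi'\ge0$ for $z\ge0$, so that $\psi(z+\eta)\ge\psi(z)\cosh(\eta\sqrt\lambda)$. For $0<\eta<1-z$ it follows that
\[
\int\cosh(\eta\sqrt\lambda)\,\phi_\lambda''(z)\,d\nu\le G''(z+\eta)<\infty .
\]
Polynomials are dense in $L^2$ of any measure on the line with an exponential moment. (A function orthogonal to all of them has an analytic Fourier transform with zero Taylor series.) Apply this in the variable $\pm\sqrt\lambda$ and take even parts. Then $p$ can approximate $1/(\lambda+4)$ in $L^2(\phi_\lambda''d\nu)$, and
\begin{equation}
S(z)\ge\frac19\int\frac{\phi_\lambda''(z)}{(\lambda+4)^2}\,d\nu,\qquad 0\le z<1 . \tag{11}
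\end{equation}

We now restore $H$. Put $m^2=\lambda H^2$ and $M^2=m^2+4H^2$. For $m>0$, the propagator $G_m=(m^2-\nabla^2)^{-1}$ is a positive multiple of $\phi_\lambda$. Eq.~(6) therefore becomes
\begin{equation}
G=\nu_0+\int M^4G_m\,d\mu(m^2), \tag{12}
\end{equation}
where $\nu_0=\nu(\{0\})\ge0$ and $\mu$ is a positive measure on $m^2>0$. Both depend on $H$.

Write $G_m=H^2\hat G$, and set $v=(1-z^2)^2\hat G'$ and $u=(1-z^2)^3\hat G''$. The singularity $\hat G\sim1/[8\pi^2(1-z)]$ gives $v(1)=1/2\pi^2$ and $u(1)=2/\pi^2$. By Eq.~(7), $v$ is increasing and $u'=(\lambda+4)v$. Consequently
\begin{equation}
0\le v\le\frac1{2\pi^2},\qquad \frac2{\pi^2}\Big(1-\frac{M^2s^2}8\Big)_+\le u\le\frac2{\pi^2}, \tag{13}
\end{equation}
where $(\cdot)_+$ is the positive part. Eq.~(11) reads $9(1-z^2)^3S\ge H^6\int u\,d\mu$, and $1-z^2\le H^2s^2$. Hence, for $Hs\le1$,
\begin{equation}
\boxed{\ \int\Big(1-\frac{M^2s^2}8\Big)_+d\mu\le\frac{9\pi^2}2\,s^6S(s)\ } \tag{14}
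\end{equation}
and in particular
\begin{equation}
\mu(M\le2/s)\le9\pi^2s^6S(s). \tag{15}
\end{equation}
Eq.~(14) is the bound we need. Its left side includes every state with $m>0$ down to arbitrarily small mass, while its right side is a short-distance quantity.

\section{Gravitational Coupling Constant From The Vacuum Spectral Density}

We first determine the full kernel $K$, including its contact terms. Let $\int_<$ and $\int_>$ run over $M\le2/\ell$ and $M>2/\ell$. Eq.~(15) gives $\int_<d\mu\le9\pi^2\Sigma$. Fix an integer $n\ge1$ with $2n>k$. Applying Eqs.~(3) and (15) at $s=2^{-j}\ell$ and summing over $j$ gives $\int_>M^{-2n}d\mu\le C$.

Define $D=\nabla^2+4H^2$, so that $DG_m=M^2G_m-\delta$. Then
\begin{equation}
K=\nu_0+Q(D)+D^2\!\int_<G_m\,d\mu+D^{n+2}\!\int_>\frac{G_m}{M^{2n}}\,d\mu \tag{16}
\end{equation}
for some polynomial $Q$. The reason is that the other terms reproduce Eq.~(12) at separated points, and an invariant distribution supported at coincident points is a polynomial in the Laplacian.

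We claim that the degree and the coefficients of $Q$ are bounded uniformly in $H$. To see this, we check that each of the other terms obeys a bound of the form (3).

For the last term, $G_m$ has $L^1$ norm $1/m^2$, and $m^2\ge\frac34M^2$ in that range. The integral is therefore bounded in $L^1$.

The terms $\nu_0+D^2\int_<G_md\mu$ equal
\[
G_<-\int_<d\mu\,(M^2+D)\,\delta,\qquad G_<\equiv\nu_0+\int_<M^4G_m\,d\mu .
\]
The contact part has bounded coefficients. Integrating the bound on $v$ in Eq.~(13) gives $G_m(s)\le G_m(\ell)+1/(\pi^2s^2)$ for $s\le\ell$, so $G_<(s)\le G(\ell)+C/s^2$. Finally $G(\ell)\le C$: the function $G$ is non-negative and decreasing in $s$, and Eq.~(3) applies to a bump supported in $\ell/2<s<\ell$. Thus $G_<$ is bounded in $L^1$ on the ball $s\le\ell$.

It follows that $Q(D)$ obeys Eq.~(3) with order $\max(k,2n+4)$, which bounds its degree. Now test it on the functions $s^{2j}$ times a fixed cutoff. Since $\nabla^2s^{2j}=4j(j+1)s^{2j-2}-j(j+3)H^2s^{2j}$, this gives a triangular system for the coefficients, with bounded entries and diagonal $4^jj!(j+1)!$. The claim follows.

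Covariance removes the constant term of $Q$. If $\sigma$ is a first spherical harmonic, the change of metric is a conformal diffeomorphism. It leaves the constant $\langle\Theta\rangle$ unchanged, so $K\sigma=0$. But $D\sigma=0$ and $\int\sigma=0$, so Eq.~(16) gives $Q(0)=0$. Therefore
\begin{equation}
Q(D)=D\,Q_1(D),\qquad \kappa\equiv Q_1(0),\qquad|\kappa|\le C . \tag{17}
\end{equation}
All non-dispersive contributions to the response, including any due to the ghost, are contained in $Q_1$ and $\nu_0$.

We turn to real time. Consider the flat expanding metric $e^{2\sigma(t)}(-dt^2+e^{2Ht}d\mathbf x^2)$, with $\sigma$ smooth and zero for $t\le0$. Its Hubble rate is $H+\delta H$, where $\delta H=\dot\sigma-H\sigma$. Every smooth history $\delta H$ that vanishes for $t\le0$ arises in this way. On functions of $t$,
\begin{equation}
D=-(\partial_t+4H)(\partial_t-H),\qquad D\sigma=-(\partial_t+4H)\,\delta H . \tag{18}
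\end{equation}
In the retarded continuation of Eq.~(16), $G_m$ becomes $G_m^{ret}$. The constant $\nu_0$ drops out because it does not contribute to the commutator. Energy conservation gives $(\partial_t+4H)\delta\rho=H\,\delta\langle\Theta\rangle$. All these operators commute, and $\partial_t+4H$ is injective on functions that vanish in the past. Eqs.~(2) and (16)--(18) then yield
\begin{equation}
\delta\rho=H\left[Q_1(D)+\int_<d\mu\,G_m^{ret}D+\int_>\frac{d\mu}{M^{2n}}\,G_m^{ret}D^{n+1}\right]\delta H . \tag{19}
\end{equation}

The operator $G_m^{ret}$ inverts $\partial_t^2+3H\partial_t+m^2$. Its kernel is
\[
\int_0^te^{-H\Delta_+t'}e^{-H\Delta_-(t-t')}dt',\qquad \Delta_\pm=\tfrac32\pm\sqrt{\tfrac94-m^2/H^2}.
\]
Since $\mathrm{Re}\,\Delta_+\ge3/2$ and $\mathrm{Re}\,\Delta_-\ge0$, its modulus is at most $2/(3H)$ for \emph{every} mass. Let $\tau=Ht$ count e-folds, and put $\hat D=D/H^2=-(\partial_\tau+4)(\partial_\tau-1)$. Then $|G_m^{ret}f|\le(2\tau/3H^2)\sup|f|$, with the supremum over $[0,\tau]$. Inserting this and the bounds on $\mu$ in Eq.~(19), we obtain
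\begin{equation}
\boxed{\ \big|\delta\rho-\kappa H\,\delta H\big|\le6\pi^2\Sigma\,H\,\tau\,\sup\big|\hat D\,\delta H\big|+C(1+\tau)H^3\,\|\delta H\|\ } \tag{20}
\end{equation}
Here $\|\delta H\|$ is the supremum over $[0,\tau]$ of $\delta H$ and a fixed finite number of its $\tau$-derivatives. The term $\kappa H\delta H$ is the variation of $\kappa H^2/2$, which only renormalizes Newton's constant in the Friedmann equation.

Fix any profile $\delta H(\tau)$, up to its infinitesimal amplitude, and any number of e-folds. By Eq.~(20), the response per unit amplitude is $O(H)$ and tends to zero with $H$. Eq.~(1) requires instead $\delta\rho=c\,\delta H$ with $c$ independent of $H$. Hence $c=0$, that is,
\begin{equation}
C_{grav}=0 . \tag{21}
\end{equation}
The same conclusion holds if the linear law is delayed or smoothed over a fixed number of e-folds. Infinitesimal perturbations satisfy $|\dot H|\ll H^2$, so the argument applies in the regime where Ref.~\cite{VWZ} uses Eq.~(1).

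To see the size of the effect, take $H_0=1.4\times10^{-33}\,\mathrm{eV}$ and let $r=\sup|\hat D\delta H|/|\delta H(\tau)|$. We absorb $\kappa$ in Newton's constant and neglect the $H^3$ term. The effective coefficient allowed by Eq.~(20) is then
\begin{equation}
|C_{grav}^{\,eff}|\lesssim7\times10^{-37}\;r\,\tau\;\frac{\Sigma}{\mathrm{GeV}^2}. \tag{22}
\end{equation}
For orientation only, free gluons and three massless quark flavours give $\Sigma=25/(\pi^4\ell^2)$ \cite{OP}, which is about $0.26\,\mathrm{GeV}^2$ at $\ell=1\,\mathrm{GeV}^{-1}$.

\section{Dark Energy From The Veneziano Ghost: The Equilibrium Case}

Eq.~(20) still allows a linear term to build up over a number of order $c/(\Sigma H)$ of e-folds. We now determine when this can happen, by comparing exact de Sitter vacua.

A constant $\sigma$ rescales the radius, so Eq.~(2) gives $8H^2\,d\rho/dH^2=K1$. On constants, $D=4H^2$ and $G_m=1/m^2$. Eq.~(16) becomes
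\begin{equation}
\frac{d\rho}{dH^2}=\frac\kappa2+\frac{\pi^2\nu_0}{3H^6}+2H^2\int_<\frac{d\mu}{m^2}+O(H^2). \tag{23}
\end{equation}
The two middle terms are non-negative. Thus $\rho+CH^2$ is non-decreasing in $H$, and $\rho_0=\lim_{H\to0}\rho$ exists.

Let $m_*(H)$ be the infimum of the masses in the support of $\nu$, so that $m_*=0$ if $\nu_0>0$. Suppose $m_*>0$. In the integral of Eq.~(23), insert $1=(1-M^2\ell^2/8)+(m^2+4H^2)\ell^2/8$. Apply Eq.~(14) to the first part and Eq.~(15) to the second. This gives
\begin{equation}
-C\le\frac{d\rho}{dH^2}\le C+9\pi^2\Sigma\,(1+H^2\ell^2)\,\frac{H^2}{m_*^2}. \tag{24}
\end{equation}
If $m_*\ge\alpha H$ for some fixed $\alpha>0$, then $\rho=\rho_0+O(H^2)$. If only $m_*^2/H^3\to\infty$, then $\rho=\rho_0+o(H)$. More precisely, suppose $\rho=\rho_0+cH+o(H)$. Multiplying Eq.~(24) by $2H$ and using the mean value theorem, we find
\begin{equation}
\boxed{\ 0\le c\le18\pi^2\,\limsup_{H\to0}\frac{\Sigma H^3}{m_*^2}\ } \tag{25}
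\end{equation}
where the ratio is read as infinite when $m_*=0$. A linear term therefore needs \emph{physical} scalar states, created by $\Theta$, with $m_*^2=O(H^3)$ along some sequence $H\to0$. For the value of $c$ in Ref.~\cite{AT} and $\Sigma=1\,\mathrm{GeV}^2$, this threshold is about $3\times10^{-18}H_0$. The Veneziano ghost is by construction not a physical state, so it cannot supply them.

In Refs.~\cite{UZ,AT} the dark energy is expressed through the shift $\Delta\chi$ of the topological susceptibility. We define $\chi=\partial_\theta^2F|_{\theta=0}$, where $F=W/V$. Assume that (A1)--(A3) and $m_*\ge\alpha H$ hold uniformly for $|\theta|\le\theta_0$. Assume also that $F(H,\cdot)$ converges in $C^4$ on this interval as $H\to0$, at any rate.

From $-H\partial_H(VF)=4V\rho$ we have, for fixed $H_1$,
\[
F(H)=\frac{H^4}{H_1^4}F(H_1)+4H^4\int_H^{H_1}\rho(h)\,\frac{dh}{h^5}.
\]
By Eq.~(24), the function $g(\theta)=F(H,\theta)-\rho_0(\theta)$ is therefore $O(H^2)$ uniformly in $\theta$. Taylor's formula gives
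\[
|g''(0)|\le\frac{4\sup|g|}{\eta^2}+\frac{\eta^2}{12}\sup|g^{(4)}| .
\]
Choose $\eta^2=NH$ with $N$ fixed. Since $g^{(4)}\to0$ uniformly, $\limsup|g''(0)|/H\le C/N$. As $N$ is arbitrary,
\begin{equation}
\Delta\chi=o(H). \tag{26}
\end{equation}
Under these additional hypotheses, the linear coefficient vanishes in this formulation as well.

It remains to show that Eq.~(25) is optimal. We use a scalar coupled to the Gauss--Bonnet density $\mathcal G$, a coupling familiar from dark energy models \cite{NOS}. For constants $a,\gamma>0$, take the tree-level functional
\begin{equation}
W[g]=\min_{\varphi>0}\int\sqrt g\,\Big[\tfrac12(\nabla\varphi)^2+\frac a\varphi+\gamma\varphi^3\mathcal G\Big]. \tag{27}
\end{equation}
On the sphere $\mathcal G=24H^4$. The integral is strictly convex in $\varphi$ for nearby metrics, and its minimizer depends smoothly on $g$ by the implicit function theorem. On the sphere the minimizer is $\varphi_0=(a/72\gamma)^{1/4}/H$, and fluctuations have mass squared $m^2=4a/\varphi_0^3$.

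Let $E^{\mu\nu}$ be the Einstein tensor, equal to $-3H^2g^{\mu\nu}$ on the sphere. From $\delta(\sqrt g\,\mathcal G)=8\sqrt g\,E^{\mu\nu}\nabla_\mu\nabla_\nu\sigma$ we get
\[
\Theta=(\nabla\varphi)^2+\frac{4a}\varphi+8\gamma E^{\mu\nu}\nabla_\mu\nabla_\nu\varphi^3 .
\]
Hence
\begin{equation}
\rho=\frac a{\varphi_0}=cH,\qquad m^2=\frac{4\beta^2H^3}c, \tag{28}
\end{equation}
where $c=a(72\gamma/a)^{1/4}$ and $\beta=c^2/a$ do not depend on $H$. Linearizing about $\varphi_0$ gives
\[
(m^2-\nabla^2)\,\delta\varphi=\beta D\sigma,\qquad \delta\Theta=-\beta D\,\delta\varphi ,
\]
and, at fixed metric,
\[
\delta T_{\mu\nu}=\frac\beta3\big[\nabla_\mu\nabla_\nu-(\nabla^2+3H^2)g_{\mu\nu}\big]\delta\varphi .
\]
The two-point function of $T_{\mu\nu}$ is thus that of a conserved tensor linear in a free massive field, and (A2) holds. Moreover,
\[
K=\beta^2D^2G_m=\beta^2\big(M^4G_m-M^2\delta-D\delta\big),\qquad S=\frac{\beta^2H^6u}{9(1-z^2)^3}.
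\]
The $L^1$ norm of $M^4G_m$ is $M^4/m^2=O(H)$, and $u\le2/\pi^2$. So (A3) holds for small $H$, while (A1) holds by construction. By Eq.~(13), $\Sigma\to2\beta^2/9\pi^2$. Eq.~(28) then gives
\begin{equation}
c=18\pi^2\lim_{H\to0}\frac{\Sigma H^3}{m^2}, \tag{29}
\end{equation}
which is equality in Eq.~(25). Neither the exponent nor the constant can be improved under (A1)--(A3).

The example also shows that the factor $\tau$ in Eq.~(20) is needed. After a smooth step of height $h$ in $\delta H$, Eq.~(19) gives $\delta\rho\simeq\frac43\beta^2Hh\,\tau$ for $1\ll\tau\ll H^2/m^2$. The response approaches its equilibrium value $ch$ only when $\tau\gg H^2/m^2=c/(4\beta^2H)$.

\section{Summary and Conclusion}

Conservation and reflection positivity force every light state created by the trace of the stress tensor to contribute to the shear correlator at short distance. Since that correlator is finite, the infrared spectral weight is bounded uniformly in $H$. As a result, the vacuum energy cannot follow the Hubble rate linearly over any fixed number of e-folds, whatever the spectrum of the theory. The coefficient $C_{grav}$, taken as $1$ in Ref.~\cite{UZ} and as $0.1797$ in Ref.~\cite{AT}, is zero. The near-de Sitter law $\rho\propto H(t)$ of Ref.~\cite{VWZ} is likewise incompatible with (A1)--(A3).

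In exact equilibrium a linear term is possible, but only with physical scalar states at $m^2=O(H^3)$, and this threshold is sharp. Even then, Eq.~(20) prevents the term from following the expansion on cosmological time scales.

The scope of these statements is as follows. Assumptions (A1)--(A3) are standard properties of a unitary field theory, but we have not derived them from the QCD Lagrangian; no rigorous construction of that theory exists. Eq.~(20) holds to first order about de Sitter space in the Bunch--Davies state. Our results concern the dependence on the expansion rate. They do not address the Casimir energy of a spatial torus or of $\mathbb H^3\times S^1$, but they exclude carrying a linear term found in those geometries over to the expanding universe by replacing the inverse size with $H(t)$. The constant $\rho_0$ remains undetermined.

\begin{thebibliography}{99}
\bibitem{Riess} A. G. Riess et al., Astron. J. 116 (1998) 1009; S. Perlmutter et al., Astrophys. J. 517 (1999) 565.
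\bibitem{Weinberg} S. Weinberg, Rev. Mod. Phys. 61 (1989) 1.
\bibitem{Schutzhold} R. Sch\"utzhold, Phys. Rev. Lett. 89 (2002) 081302.
\bibitem{KV} F. R. Klinkhamer and G. E. Volovik, Phys. Rev. D 79 (2009) 063527.
\bibitem{UZ} F. R. Urban and A. R. Zhitnitsky, Phys. Lett. B 688 (2010) 9; Nucl. Phys. B 835 (2010) 135.
\bibitem{WV} E. Witten, Nucl. Phys. B 156 (1979) 269; G. Veneziano, Nucl. Phys. B 159 (1979) 213.
\bibitem{AT} O. F. Akinto and F. Tahir, ``A New Look At Gravitational Coupling Constant And The Dark Energy Problem'', arXiv preprint (March 2015).
\bibitem{Zh} A. R. Zhitnitsky, arXiv:1505.05151.
\bibitem{VWZ} L. Van Waerbeke and A. Zhitnitsky, arXiv:2506.14182.
\bibitem{Lee} D. H. Lee, C. van de Bruck, E. Di Valentino, L. Van Waerbeke and A. Zhitnitsky, arXiv:2606.20036.
\bibitem{SS} I. L. Shapiro and J. Sol\`a, JHEP 02 (2002) 006.
\bibitem{BM} J. Bros and U. Moschella, Rev. Math. Phys. 8 (1996) 327.
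\bibitem{LPSS} M. Loparco, J. Penedones, K. Salehi Vaziri and Z. Sun, arXiv:2306.00090.
\bibitem{NO} K.-H. Neeb and G. \'Olafsson, arXiv:1907.09383.
\bibitem{CFL} A. Cappelli, D. Friedan and J. I. Latorre, Nucl. Phys. B 352 (1991) 616.
\bibitem{OS} H. Osborn and G. M. Shore, Nucl. Phys. B 571 (2000) 287, hep-th/9909043.
\bibitem{Loparco} M. Loparco, arXiv:2404.03739.
\bibitem{FL} S. Forte and J. I. Latorre, Nucl. Phys. B 535 (1998) 709.
\bibitem{BCS} O. Ben-Ami, D. Carmi and M. Smolkin, arXiv:1504.00913.
\bibitem{AZ} A. Zee, Phys. Rev. D 23 (1981) 858; S. L. Adler, Rev. Mod. Phys. 54 (1982) 729.
\bibitem{AMM} P. R. Anderson, C. Molina-Par\'is and E. Mottola, arXiv:0907.0823.
\bibitem{Widder} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press (1941), Chapters III and IV.
\bibitem{OP} H. Osborn and A. Petkou, Ann. Phys. 231 (1994) 311.
\bibitem{NOS} S. Nojiri, S. D. Odintsov and M. Sasaki, Phys. Rev. D 71 (2005) 123509.
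\end{thebibliography}

\end{document}
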